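\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Strategyproof Facility Location with Obstacles:\\ A Topological Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the location of one facility in a region with obstacles, where each of $n\ge3$ agents pays her shortest-path distance to the facility and the objective is the sum of these distances.
On networks, Schummer and Vohra [JET 2002] showed that the power of deterministic strategyproof (SP) mechanisms depends on whether the network has a cycle.
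We establish the corresponding dichotomy in two dimensions and determine the optimal approximation ratio for every polygonal domain and every $n\ge3$.
If the domain has no hole, the ratio is $\frac{\sqrt{2(n^2+1)}}{n+1}$ for odd $n$ and $\sqrt2$ for even $n$, regardless of its shape.
If it has a hole, however small, the ratio is $n-1$ and a dictatorship is optimal.
The second bound holds in every non-contractible compact geodesic space with curvature bounded above.
It is thus a strategic counterpart of the Chichilnisky--Heal impossibility theorem, with no continuity assumption.
Finally, we extend the dichotomy to compact nonpositively curved cube complexes of any dimension: the optimal ratio is below $1.55$ if the complex is simply connected, and is $n-1$ otherwise.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In strategic facility location, agents report where they are, a planner places a facility, and no money changes hands~\cite{moulin,procaccia}.
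Every agent wants the facility nearby, so the planner looks for a strategyproof mechanism, under which a false report never helps.
Such a mechanism is evaluated by comparing the total distance to its facility with the smallest possible total distance.
Following one fixed agent is always strategyproof and has approximation ratio $n-1$.
The basic question about a location space is whether anything better is possible in it.

For networks, the answer has long been known.
The median is strategyproof and socially optimal on a line~\cite{moulin} and on a tree.
Schummer and Vohra~\cite{schummer} characterized the onto strategyproof rules on networks and showed that a cycle gives one agent dictatorial power over it.
A single cycle therefore raises the optimal ratio from $1$ to $n-1$.

For an unobstructed Euclidean space, the answer is more recent.
Building on the planar characterizations in~\cite{kim,peters}, Goel and Hann-Caruthers~\cite{goel} computed the ratio of the coordinate-wise median in the plane and showed that no anonymous mechanism improves on it.
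Lin~\cite{lin} proved the same lower bound without anonymity.
In arbitrary dimension, Gravin and Jia~\cite{gravin} bounded the ratio of the median by $\sqrt{6\sqrt3-8}$, and Jia~\cite{jia} proved that no mechanism has a better guarantee across all dimensions and populations.

A region with a coastline, a lake, or a building is covered by neither line of work.
Travel in such a region follows shortest paths around the obstacles, a standard model in nonstrategic location theory~\cite{klamroth}.
The coordinate-wise median may then fall outside the region, and even when it does not, agents no longer rank locations by Euclidean distance.
The network lower bound does not apply either, because a mechanism can place the facility off any given cycle.
To our knowledge, the dictatorship was the only deterministic guarantee available for general nonconvex regions, and it was not known whether it can be improved.
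Which regions admit a strategyproof mechanism with a constant ratio, and does the distinction between trees and cycles survive beyond dimension one?

\subsection{Our Contributions}

All mechanisms below are deterministic, and the number of agents is any fixed $n\ge3$.
Our lower bounds assume neither anonymity nor continuity.

\begin{itemize}
\item \textbf{Impossibility with holes.}
We prove that the optimal ratio is $n-1$ in every compact geodesic space with curvature bounded above that has a nontrivial homotopy group.
This covers networks with cycles, polygonal domains with holes, and smooth regions of $\R^3$ with tunnels or cavities.
The proof shows that if a group of agents fails to pull the facility in some direction, it keeps failing along the geodesic in that direction.
After one turn around a closed geodesic, the group can be enlarged by one agent, and eventually the whole population fails.

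\item \textbf{Optimality in simple polygons.}
We give an SP mechanism for every polygon without holes.
It takes a median among the vertical chords and a median among the horizontal chords, and selects the point where they cross.
Its ratio is $\frac{\sqrt{2(n^2+1)}}{n+1}$ for odd $n$ and $\sqrt2$ for even $n$, and no SP mechanism does better in any polygon.
Together with the first result, this determines the optimal ratio of every polygonal domain.

\item \textbf{Extension to higher dimensions.}
We show that the median of a $\CAT(0)$ cube complex is SP for the geodesic metric and has ratio at most $\sqrt{6\sqrt3-8}<1.55$.
The dichotomy thus extends to all compact nonpositively curved cube complexes, of which graphs are the one-dimensional case.
The mechanism also applies to the space of phylogenetic trees.
\end{itemize}

\subsection{Related Work}

\paragraph{Strategyproof Location Beyond Euclidean Space.}
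Discrete lines and cycles were studied in~\cite{dokow}, and randomized mechanisms on networks in~\cite{alon,meir}.
Nehring and Puppe~\cite{nehring} showed that majority voting on issues is strategyproof for generalized single-peaked preferences on finite median spaces.
Our mechanisms vote on a continuum of issues, and the main point is to verify that such voting is compatible with geodesic distance.
Taking medians in two chord trees is a known way to minimize total $\ell_1$ distance in a rectilinear polygon~\cite{chepoidragan}.
On the sphere, \cite{chatterjee} derived dictatorship from Pareto optimality and strengthened incentive conditions, and Chen and Wang~\cite{chen} recently derived it from unanimity and ordinary strategyproofness.
Their conclusion is stronger than ours on that space, and their proof uses preferences that are linear in an ambient vector space.

\paragraph{Topological Social Choice.}
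Chichilnisky and Heal~\cite{chichilnisky} proved that a connected CW complex of finite type admits continuous, anonymous, and unanimous aggregation rules for all population sizes exactly when it is contractible; see also~\cite{weinberger}.
These arguments apply a continuous rule to homotopy classes.
Strategyproof mechanisms can be discontinuous, so that method is not available here.
We instead obtain a closed geodesic from the topology and use incentive constraints along it.

\section{Preliminaries}\label{sec:preliminaries}

Let $(X,d)$ be a geodesic metric space with more than one point, and let $N=\{1,\ldots,n\}$ with $n\ge3$.
A profile is a vector $\mathbf{x}=(x_1,\ldots,x_n)\in X^n$, and a mechanism is a map $f:X^n\to X$.
It is \emph{strategyproof} (SP) if
\[
    d\bigl(x_i,f(\mathbf{x})\bigr)\le d\bigl(x_i,f(x_i',\mathbf{x}_{-i})\bigr)
    \qquad\text{for all }\mathbf{x}\in X^n,\ i\in N,\ x_i'\in X.
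\]
The social cost of a location and the optimal social cost are
\[
    \SC(\mathbf{x},y)=\sum_{i=1}^n d(x_i,y),
    \qquad
    \OPT(\mathbf{x})=\inf_{y\in X}\SC(\mathbf{x},y).
\]
The approximation ratio of $f$ is the least $\rho\in[1,\infty]$ with $\SC(\mathbf{x},f(\mathbf{x}))\le\rho\OPT(\mathbf{x})$ at all profiles.
The \emph{optimal ratio} of $X$ is the infimum of this quantity over SP mechanisms.

A mechanism is \emph{unanimous} if $f(b,\ldots,b)=b$ for every $b$.
It satisfies \emph{no veto power} if it selects $b$ whenever at least $n-1$ agents report $b$.
We write $a^S$ when every member of $S\subseteq N$ reports $a$.
An SP mechanism remains SP when a group is treated as one agent with a common report~\cite{lu}.
Indeed, if the members switch from $a$ to $a'$ one after another, no single switch brings the facility closer to $a$.

We refer to Bridson and Haefliger~\cite{bridson} for metric geometry.
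A space has \emph{curvature bounded above} if it is locally $\CAT(\kappa)$ for some $\kappa$.
We write $[y,z]$ for a shortest path and $\angle_y(x,z)\in[0,\pi]$ for the Alexandrov angle between $[y,x]$ and $[y,z]$.
If $X$ is compact with curvature bounded above, there is $r>0$ such that the following facts hold for points at pairwise distance at most $4r$~\cite[II.1.4, II.1.9, II.3.6]{bridson}.
\begin{itemize}
\item[(G1)] Shortest paths are unique and vary continuously with their endpoints. Every locally shortest path of length at most $4r$ is shortest.
\item[(G2)] Let $x,z\ne y$. If a point leaves $y$ at unit speed along $[y,z]$, its distance to $x$ has right derivative $-\cos\angle_y(x,z)$ at the start.
\item[(G3)] If $x,z\ne y$ and $\angle_y(x,z)\ge\pi/2$, then $d(x,z)>d(x,y)$.
\end{itemize}
A \emph{closed geodesic} is a periodic, unit-speed, locally shortest path $\gamma:\R\to X$.

A complete, simply connected, locally $\CAT(0)$ geodesic space is $\CAT(0)$~\cite[II.4.1]{bridson}.
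In a $\CAT(0)$ space all shortest paths are unique, and
\begin{equation}\label{eq:cosines}
    d(x,z)^2\ge d(x,y)^2+d(y,z)^2-2\,d(x,y)\,d(y,z)\cos\angle_y(x,z).
\end{equation}
It is convenient to set $\angle_y(y,z)=\pi$, which is consistent with~\eqref{eq:cosines}.

A \emph{polygonal domain} is a compact connected region $P\subset\R^2$ bounded by finitely many disjoint simple closed polygons.
Its metric is the Euclidean length of a shortest path inside $P$.
Near each point $y$, the domain is a disk or a circular sector centered at $y$, so it is locally $\CAT(0)$.
The angle between two shortest paths from $y$ is the smallest rotation from one initial direction to the other through directions that stay in $P$, truncated at $\pi$.
A polygonal domain without holes is a \emph{simple polygon}.
It is simply connected and hence $\CAT(0)$.

\section{Spaces with Holes}\label{sec:holes}

We begin with the lower bound, which we prove for a class of spaces much larger than polygonal domains.
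Besides networks and the cube complexes of Section~\ref{sec:cubes}, the class contains all compact smooth regions of $\R^k$ with their shortest-path metric~\cite{alexander}.

\begin{theorem}\label{thm:holes}
Let $X$ be a compact geodesic space with curvature bounded above.
Suppose that $X$ contains a closed geodesic, which is the case whenever some homotopy group of $X$ is nontrivial.
For every $n\ge3$, no SP mechanism on $X$ satisfies no veto power, and the optimal ratio of $X$ is exactly $n-1$.
\end{theorem}

The proof reduces the mechanism to two groups of agents and follows their outcome along the closed geodesic.
Throughout this section, $r$ is the constant in (G1)--(G3).

\subsection{Two-Agent Structural Lemmas}\label{sec:two-agents}

Let $h:X^2\to X$ be unanimous and SP.
The \emph{menus}, or option sets~\cite{barbera}, of the two agents are
\[
    M_1(b)=\{h(a,b):a\in X\},
    \qquad
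    M_2(a)=\{h(a,b):b\in X\}.
\]
By SP, the outcome $h(a,b)$ is a nearest point of $M_1(b)$ to $a$.
Hence $M_1(b)$ is closed, and $y\in M_1(b)$ holds exactly when $h(y,b)=y$.
The same statements hold for agent $2$.
Unanimity gives $b\in M_1(b)$ and $a\in M_2(a)$, so
\begin{equation}\label{eq:lens}
    d\bigl(a,h(a,b)\bigr)\le d(a,b),
    \qquad
    d\bigl(b,h(a,b)\bigr)\le d(a,b).
\end{equation}

The first lemma says that each menu is locally star-shaped about the other agent's report.
Lin~\cite{lin} proved a statement of this kind for two facilities in $\ell_p$ spaces by tracking the distance to the menu along a segment.
We track the same function, using angles so that shortest paths are allowed to branch.

\begin{lemma}\label{lem:star}
If $y\in M_i(b)$ and $d(y,b)\le r$, then $[y,b]\subseteq M_i(b)$.
\end{lemma}
\begin{proof}
By symmetry, take $i=1$.
Let $\sigma$ traverse $[y,b]$ at unit speed from $y$, and put $\phi(t)=\dist(\sigma(t),M_1(b))$.
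This function is continuous and vanishes at both ends.

Suppose $\phi(t)>0$, and write $a=\sigma(t)$ and $p=h(a,b)$.
Then $p\ne a$ and $b\ne a$, and the three points are pairwise within distance $r$ by~\eqref{eq:lens}.
The same inequalities give $d(b,p)\le d(b,a)$, so (G3) implies $\angle_a(b,p)<\pi/2$.
By (G2), for all sufficiently small $\varepsilon>0$,
\[
    \phi(t+\varepsilon)\le d\bigl(\sigma(t+\varepsilon),p\bigr)<d(a,p)=\phi(t).
\]
Thus $\phi$ decreases immediately to the right of every point where it is positive.

If $\phi(t_1)>0$ for some $t_1$, let $t_0$ be the last time before $t_1$ at which $\phi(t_0)=\phi(t_1)/2$.
Then $\phi(t_0)>0$ and $\phi>\phi(t_0)$ on $(t_0,t_1]$, a contradiction.
Hence $\phi$ vanishes identically, and the closed set $M_1(b)$ contains $[y,b]$.
\end{proof}

The next lemma moves an outcome along a geodesic.
If agent $1$ stands ahead of agent $2$ and cannot attract the facility, she cannot attract it at any later position.
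Endpoint choices are propagated in a similar spirit along lines in~\cite{fotakis} and along rays in~\cite{lin}, in both cases for two facilities.

\begin{lemma}[Propagation]\label{lem:propagation}
Let $\gamma:\R\to X$ be a unit-speed, locally shortest path.
If $h(\gamma(s+r),\gamma(s))=\gamma(s)$ for some $s$, then $h(\gamma(t+r),\gamma(t))=\gamma(t)$ for every $t\ge s$.
\end{lemma}
\begin{proof}
Call $u\in\R$ \emph{blocked} if $h(\gamma(u+\delta),\gamma(u))=\gamma(u)$ for some $\delta\in(0,r]$.
We first show that a blocked $u$ satisfies this identity for $\delta=r$.
Write $y=\gamma(u)$, $a=\gamma(u+\delta)$, $a'=\gamma(u+r)$, and $z=h(a',y)$.
Suppose $z\ne y$.
By~\eqref{eq:lens} we have $d(z,y)\le r$, so Lemma~\ref{lem:star} gives $[y,z]\subseteq M_1(y)$.
Since $y$ is a nearest point of $M_1(y)$ to $a$, property (G2) yields $\angle_y(a,z)\ge\pi/2$.
By (G1), the path $[y,a]$ is an initial part of $[y,a']$, so also $\angle_y(a',z)\ge\pi/2$.
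Then (G3) gives $d(a',z)>d(a',y)$, contrary to~\eqref{eq:lens}.
Therefore $h(a',y)=y$.

This identity places $y$ in $M_2(a')$.
Applying Lemma~\ref{lem:star} to agent $2$, we obtain $\gamma(t)\in M_2(a')$ for all $t\in[u,u+r]$, that is, $h(\gamma(u+r),\gamma(t))=\gamma(t)$.
Thus every $t\in[u,u+r)$ is blocked.
Starting from $s$ and advancing by $r/2$ at a time shows that every $t\ge s$ is blocked, and the first paragraph completes the proof.
\end{proof}

\subsection{Lower Bounds from Closed Geodesics}\label{sec:closed}

On a closed geodesic, moving forward eventually reaches the points behind the starting position.
We use this to transfer a failure from one group to a larger group.

\begin{lemma}\label{lem:veto}
If $X$ contains a closed geodesic, then no SP mechanism on $X$ satisfies no veto power.
\end{lemma}
\begin{proof}
Suppose that $f$ is SP and satisfies no veto power.
Let $\gamma$ be a closed geodesic, and put
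\[
    c^-=\gamma(-r),\qquad c=\gamma(0),\qquad c^+=\gamma(r).
\]
Call $S\subseteq N$ \emph{losing} if $f\bigl((c^+)^S,c^{N\setminus S}\bigr)=c$.
By unanimity the empty set is losing, while $N$ is not, since $c^+\ne c$ by (G1).
It therefore suffices to show that adding any agent $k\notin S$ to a losing set $S$ produces a losing set.

Let $T=N\setminus(S\cup\{k\})$, and define
\[
    h(a,b)=f\bigl(a^S,b^T,c^{\{k\}}\bigr),
    \qquad
    h'(a,b)=f\bigl(a^{S\cup\{k\}},b^T\bigr).
\]
Both maps are SP, even if $S$ or $T$ is empty.
Both are unanimous; for $h$, this is where no veto power is used.

Since $S$ is losing, $h(c^+,c)=c$.
Apply Lemma~\ref{lem:propagation} to $h$ with $s=0$ and $t=L-r$, where $L\ge r$ is a period of $\gamma$.
This gives $h(c,c^-)=c^-$.
In that profile agent $k$ and the members of $S$ all report $c$, so the same profile shows that $h'(c,c^-)=c^-$.
Now apply Lemma~\ref{lem:propagation} to $h'$ with $s=-r$ and $t=0$.
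We obtain $h'(c^+,c)=c$, which says that $S\cup\{k\}$ is losing.
\end{proof}

It remains to produce a closed geodesic from a hole.
For a non-contractible loop one can take a shortest representative.
For higher homotopy groups, we use the classical curve-shortening argument of Birkhoff, Lyusternik, and Fet~\cite{klingenberg}, which we include because $X$ need not be smooth.

\begin{lemma}\label{lem:birkhoff}
If $X$ contains no closed geodesic, then all its homotopy groups are trivial.
\end{lemma}
\begin{proof}
For $m\ge3$, let $\Omega_m$ be the compact set of cyclic sequences $p=(p_1,\ldots,p_m)$ whose side lengths $\ell_j=d(p_j,p_{j+1})$ are at most $r$.
Each such sequence determines a loop, which traverses each $[p_j,p_{j+1}]$ at constant speed in time $1/m$.
Put $E(p)=\sum_j\ell_j^2$, and let $\Phi(p)$ be the sequence of midpoints $q_j$ of the paths $[p_j,p_{j+1}]$.
Since $d(q_{j-1},q_j)\le(\ell_{j-1}+\ell_j)/2$, the continuous map $\Phi$ sends $\Omega_m$ to itself, and
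\[
    E(\Phi(p))\le\sum_j\Bigl(\frac{\ell_{j-1}+\ell_j}{2}\Bigr)^2\le E(p).
\]
Equality forces all $\ell_j$ to be equal and every path from $q_{j-1}$ through $p_j$ to $q_j$ to be shortest.
The loop is then constant or a closed geodesic.
So $\Phi$ strictly decreases $E$ whenever $E>0$, and by compactness the decrease is bounded below on $\{E\ge r^2/m\}$.
Consequently, for some $K$, every loop in $\Phi^K(\Omega_m)$ has $E\le r^2/m$ and hence length at most $r$.

Represent a map $S^k\to X$, with $k\ge1$, as a continuous family of loops indexed by the disk $D^{k-1}$ and constant over its boundary.
Two families that are pointwise within distance $2r$ are homotopic along shortest paths, by (G1).
A loop that is constant in both families stays constant during this homotopy.
Choose $m$ so large that, in every loop of the family, each arc of duration $1/m$ has diameter at most $r$.
Replace every loop by the inscribed element of $\Omega_m$, apply $\Phi$ a total of $K$ times, and finally replace every loop by its starting point.
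Each step moves points by at most $2r$ and keeps constant loops constant.
The resulting map factors through $D^{k-1}$, so the original map is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Lemmas~\ref{lem:veto} and~\ref{lem:birkhoff} give everything except the value of the ratio.
Let $f$ be SP.
There is a profile at which all agents other than some $i$ report $b$ and the outcome is $y\ne b$.
If agent $i$ reports $y$, SP keeps the outcome at $y$.
The new profile has social cost $(n-1)d(y,b)$ and optimum at most $d(y,b)$, so the ratio of $f$ is at least $n-1$.
Conversely, the dictatorship $f(\mathbf{x})=x_1$ is SP, and for every $z\in X$,
\[
    \SC(\mathbf{x},x_1)\le(n-1)d(x_1,z)+\sum_{i=2}^nd(x_i,z)\le(n-1)\SC(\mathbf{x},z).
\]
Its ratio is therefore $n-1$.
\end{proof}

\section{Simple Polygons}\label{sec:polygons}

We now show that holes are the only obstruction in the plane.
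Put
\[
    \alpha_n=\sqrt{1+\left(\frac{\lfloor n/2\rfloor}{\lceil n/2\rceil}\right)^2},
\]
which equals $\frac{\sqrt{2(n^2+1)}}{n+1}$ for odd $n$ and $\sqrt2$ for even $n$.

\begin{theorem}\label{thm:polygons}
Let $P$ be a polygonal domain and $n\ge3$.
The optimal ratio of $P$ is $\alpha_n$ if $P$ has no hole, and $n-1$ otherwise.
In both cases it is attained.
\end{theorem}

We first develop two tools that hold in any $\CAT(0)$ space and will be used again in Section~\ref{sec:cubes}.
We then construct the mechanism and prove a matching lower bound.

\subsection{Majority Points}\label{sec:majority}

Give every agent weight $1$, except that agent $1$ has weight $2$ when $n$ is even.
The total weight is then odd.
At a given profile, a set $H\subseteq X$ is \emph{heavy} if the agents reporting in $H$ hold more than half of the weight, and \emph{light} otherwise.
The complement of a light set is heavy, and a light set contains at most $\lfloor n/2\rfloor$ reports.
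Given a family $\mathcal{H}$ of subsets of $X$, call $y$ a \emph{majority point} if
\[
    y\in H\iff H\text{ is heavy}
    \qquad\text{for every }H\in\mathcal{H}.
\]
The following condition on $\mathcal{H}$ makes majority points truthful.

\begin{lemma}\label{lem:sp}
Let $X$ be $\CAT(0)$.
Suppose that whenever $x,z\ne y$ and $\angle_y(x,z)<\pi/2$, some $H\in\mathcal{H}$ contains $x$ and $z$ but not $y$.
Then a mechanism that always selects a majority point is SP.
\end{lemma}
\begin{proof}
Let $y$ be the outcome when agent $i$ reports her true location $x$, and let $z$ be the outcome after she misreports.
We may assume $x,z\ne y$.
If $\angle_y(x,z)<\pi/2$, choose $H$ as in the hypothesis.
Since $y\notin H$, the set $H$ is light at the truthful profile.
Agent $i$ already reports in $H$ there, so her misreport cannot add weight to it.
Thus $H$ remains light and $z\notin H$, a contradiction.
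Hence $\angle_y(x,z)\ge\pi/2$, and~\eqref{eq:cosines} gives $d(x,z)\ge d(x,y)$.
\end{proof}

For the approximation ratio, we bound each agent's contribution separately, as in the Euclidean analysis of~\cite{gravin}.
The next lemma expresses the bound in terms of a single angle.

\begin{lemma}\label{lem:cost}
Let $X$ be $\CAT(0)$, let $\tau\ge0$, and put $\alpha=\sqrt{1+\tau^2}$ and $g(\varphi)=\cos\varphi-\tau\sin\varphi$.
If $y\ne z$ and $0\le\varphi\le\angle_y(x,z)$, then
\[
    d(x,y)-\alpha\,d(x,z)\le g(\varphi)\,d(y,z).
\]
\end{lemma}
\begin{proof}
Write $R=d(x,y)$ and $D=d(y,z)$.
By~\eqref{eq:cosines}, $d(x,z)^2\ge(R-D\cos\varphi)^2+(D\sin\varphi)^2$.
The Cauchy--Schwarz inequality with the vector $(1,\tau)$ gives $\alpha\,d(x,z)\ge R-D\cos\varphi+\tau D\sin\varphi$.
\end{proof}

\subsection{The Chord Median}\label{sec:chord}

Let $P$ be a simple polygon.
A \emph{vertical chord} is a connected component of the intersection of $P$ with a vertical line.
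It is a closed segment, possibly a single point.
Horizontal chords are defined in the same way.
A \emph{side} of a chord $V$ is a connected component of $P\setminus V$.
Let $\mathcal{H}$ consist of all sides of all vertical and horizontal chords.

Collapsing each vertical chord to a point turns $P$ into a finite connected graph.
Its nodes are the chords through vertices of $P$, and its edges are the trapezoids between these chords.
A chord through the interior of a trapezoid separates $P$, by the Jordan curve theorem, so this graph is a tree.
The sides of a chord correspond to the branches of the tree at that chord.
The horizontal chords form a second tree.

\begin{lemma}\label{lem:existence}
Every profile in $P$ has a majority point for $\mathcal{H}$.
\end{lemma}
\begin{proof}
Let $V$ be a weighted median of the reports in the vertical tree, so that every side of $V$ is light.
Let $H$ be a side of any vertical chord.
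Both $H$ and $P\setminus H$ are connected unions of vertical chords.
Whichever of them does not contain $V$ lies within one side of $V$ and is therefore light.
It follows that $V\subseteq H$ if $H$ is heavy, and $V\cap H=\varnothing$ if $H$ is light.
A weighted median $W$ in the horizontal tree has the same property for the sides of horizontal chords.

It remains to show that $V$ and $W$ meet.
Otherwise $W$ lies in a side $A$ of $V$.
The connected set $P\setminus A$ then misses $W$, so it lies in a side of $W$.
Both $A$ and $P\setminus A$ would be light, which is impossible.
The point of $V\cap W$ is a majority point.
\end{proof}

The \emph{chord median} is the mechanism that selects this point.
To analyze it, we relate membership in sides to angles.
Although a shortest path may bend many times, the side it ends in is determined by its first segment.

\begin{lemma}\label{lem:angles}
For distinct $y,z\in P$, there are $\theta\in[0,\pi/4]$ and sets $A,B$ with the following properties.
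Each of $A,B$ is either empty or a member of $\mathcal{H}$ containing $z$ but not $y$, and for every $x\in P$,
\[
    \angle_y(x,z)\ge
    \begin{cases}
        \theta,&x\notin B,\\
        \pi/2-\theta,&x\notin A,\\
        \pi/2+\theta,&x\notin A\cup B.
    \end{cases}
\]
\end{lemma}
\begin{proof}
After reflecting and exchanging the axes, we may assume that $[y,z]$ leaves $y$ in a direction with polar angle $\theta\in[0,\pi/4]$.
A chord is the unique shortest path between any two of its points.
Hence a shortest path that starts at $y$ and immediately leaves a chord through $y$ never returns to that chord, and stays in one of its sides.
Let $A$ be the side of the vertical chord through $y$ that contains $z$.
If $\theta>0$, let $B$ be the side of the horizontal chord through $y$ that contains $z$, and otherwise let $B=\varnothing$.

The claim is immediate for $x=y$, so let $x\ne y$.
Rotate the initial direction of $[y,z]$ to that of $[y,x]$ by the smallest rotation through directions that stay in $P$.
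If the polar angle changes continuously from $\theta$ to $\psi\in\R$, then $\angle_y(x,z)=\min\{\pi,|\psi-\theta|\}$.
When $\psi\in(-\pi/2,\pi/2)$, a small circular arc around $y$ joins the two paths without meeting the vertical chord, so $x\in A$.
Similarly, when $\theta>0$ and $\psi\in(0,\pi)$, we have $x\in B$.

The second bound follows from the first observation.
The first bound follows from the second observation if $\theta>0$, and is trivial if $\theta=0$.
For the third bound, let $x\notin A\cup B$.
If $\theta=0$, it coincides with the second bound.
If $\theta>0$, then $\psi\le-\pi/2$ or $\psi\ge\pi$, so $|\psi-\theta|\ge\min\{\pi/2+\theta,\pi-\theta\}=\pi/2+\theta$.
\end{proof}

\begin{lemma}\label{lem:upper}
The chord median is SP and has approximation ratio at most $\alpha_n$.
\end{lemma}
\begin{proof}
If $\angle_y(x,z)<\pi/2$, the third bound in Lemma~\ref{lem:angles} gives $x\in A\cup B$.
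Lemma~\ref{lem:sp} therefore applies.

Let $y$ be the outcome, fix any $z\ne y$, and take $\theta,A,B$ from Lemma~\ref{lem:angles}.
Put $m=\lfloor n/2\rfloor$ and $\tau=m/(n-m)\le1$, so that $\alpha_n=\sqrt{1+\tau^2}$.
Neither $A$ nor $B$ contains the majority point $y$, so each contains at most $m$ reports.
With $g$ as in Lemma~\ref{lem:cost}, define
\begin{align*}
    g_0&=g(\pi/2+\theta)=-\sin\theta-\tau\cos\theta,\\
    p&=g(\theta)-g_0=(1+\tau)\cos\theta+(1-\tau)\sin\theta,\\
    q&=g(\pi/2-\theta)-g_0=2\sin\theta.
\end{align*}
We claim that every $x\in P$ satisfies
\begin{equation}\label{eq:agent}
    \frac{d(x,y)-\alpha_nd(x,z)}{d(y,z)}\le g_0+p\,\mathbf{1}[x\in A]+q\,\mathbf{1}[x\in B].
\end{equation}
For $x\notin A\cap B$, this is Lemma~\ref{lem:cost} with the corresponding angle from Lemma~\ref{lem:angles}.
For $x\in A\cap B$, the left side is at most $g(0)=1$, while the right side is $\cos\theta+(2-\tau)\sin\theta\ge1$.

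Sum~\eqref{eq:agent} over the agents.
Since $p,q\ge0$ and $n=m(1+1/\tau)$, we obtain
\[
    \frac{\SC(\mathbf{x},y)-\alpha_n\SC(\mathbf{x},z)}{d(y,z)}
    \le ng_0+m(p+q)
    =m\Bigl(2-\tau-\frac1\tau\Bigr)\sin\theta\le0.
\]
As $z$ was arbitrary, the ratio is at most $\alpha_n$.
\end{proof}

\subsection{A Matching Lower Bound}\label{sec:lower}

The lower bound is inherited from the whole plane, where Lin~\cite[Theorem 1]{lin} proved that every deterministic SP mechanism for $n\ge3$ agents has ratio at least $\alpha_n$.
To transfer it to a bounded region, we magnify a small ball.
As in Lin's reduction between numbers of facilities, one limit must be taken at all profiles simultaneously so that the incentive constraints survive.

\begin{lemma}\label{lem:magnify}
Suppose that some open ball of $X$ is isometric to an open ball of the same radius in $\R^k$.
If $X$ has an SP mechanism with finite ratio $\rho$, then $\R^k$ has an SP mechanism with ratio at most $\rho$.
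\end{lemma}
\begin{proof}
Identify the ball with a Euclidean ball centered at the origin, and let $f$ be the mechanism.
For a fixed profile $\mathbf{x}$ in $\R^k$ and all large integers $m$, the profile $\mathbf{x}/m$ lies in the ball.
The approximation guarantee gives
\[
    d\bigl(x_1/m,f(\mathbf{x}/m)\bigr)\le\frac{\rho}{m}\sum_{i=1}^n\|x_i-x_1\|.
\]
Thus $f(\mathbf{x}/m)$ lies in the ball for all large $m$, and the points $f_m(\mathbf{x})=m\,f(\mathbf{x}/m)$ stay bounded.
Fix a nonprincipal ultrafilter on the positive integers, and let $F(\mathbf{x})$ be the limit of $f_m(\mathbf{x})$ along it.
For a fixed profile, misreport $x_i'$, and comparison point $z\in\R^k$, the inequalities
\[
    \|x_i-f_m(\mathbf{x})\|\le\|x_i-f_m(x_i',\mathbf{x}_{-i})\|,
    \qquad
    \sum_{j}\|x_j-f_m(\mathbf{x})\|\le\rho\sum_j\|x_j-z\|
\]
hold for all large $m$.
They pass to the limit, so $F$ is SP with ratio at most $\rho$.
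\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
If $P$ has a hole, it is compact, locally $\CAT(0)$, and not simply connected, so Theorem~\ref{thm:holes} applies.
If $P$ has no hole, Lemma~\ref{lem:upper} gives an SP mechanism with ratio at most $\alpha_n$.
A smaller ratio is impossible by Lemma~\ref{lem:magnify}, applied to a disk inside $P$, together with Lin's theorem.
\end{proof}

\section{Extension to Higher Dimensions}\label{sec:cubes}

A cube complex is obtained by gluing Euclidean unit cubes along faces and carries the shortest-path metric.
We consider connected, finite-dimensional complexes, and call one \emph{nonpositively curved} if it is locally $\CAT(0)$.
Examples include all graphs, all products of graphs, and rectilinear grid domains in the plane.

\begin{theorem}\label{thm:cubes}
Let $n\ge3$.
Every $\CAT(0)$ cube complex admits an SP mechanism with ratio at most $\sqrt{6\sqrt3-8}$.
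Consequently, the optimal ratio of a compact nonpositively curved cube complex is at most $\sqrt{6\sqrt3-8}$ if it is simply connected, and is $n-1$ otherwise.
The constant cannot be lowered uniformly over complexes and populations.
\end{theorem}

Hyperplanes take the place of chords, and we use their standard properties~\cite{sageev,chepoi}.
Each hyperplane $e$ of a $\CAT(0)$ cube complex $X$ defines a continuous coordinate $t_e:X\to[0,1]$.
On any cube, the hyperplanes crossing it give the usual Euclidean coordinates, and all other $t_e$ are constant.
The sets $\{t_e\le s\}$ and $\{t_e\ge s\}$ are geodesically convex.
For any three points of $X$, there is a unique point whose coordinates are the medians of theirs.

Let $\mathcal{H}$ consist of all sets $\{t_e>s\}$ and $\{t_e<s\}$.
The Boolean majority of any odd number of inputs is a composition of three-input majorities~\cite{post}.
Applying this at each threshold shows that the median of an odd number of reals is the same composition of three-input medians.
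Hence, listing each report according to its weight, there is a point of $X$ whose coordinates are the weighted medians of the reported coordinates.
This is a majority point for $\mathcal{H}$, and our mechanism selects it.
The next lemma replaces Lemma~\ref{lem:angles}.

\begin{lemma}\label{lem:cube-angles}
For distinct $y,z\in X$, there are sets $H_1,\ldots,H_k\in\mathcal{H}$ containing $z$ but not $y$, and weights $w_j>0$ with $\sum_jw_j=1$, such that
\[
    \cos\angle_y(x,z)\le\Bigl(\sum_{j:\,x\in H_j}w_j\Bigr)^{1/2}
    \qquad\text{for every }x\in X.
\]
\end{lemma}
\begin{proof}
The case $x=y$ is trivial.
For $x\ne y$, an initial part of $[y,x]$ is a straight segment in one cube.
Let $u_e(x)$ be the initial rate of change of $t_e$ along this path at unit speed.
Then $u(x)=(u_e(x))_e$ is a unit vector with finite support.
The coordinate map is isometric on every cube, so it does not increase distances when the coordinates are given the $\ell_2$ metric.
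If $x_\varepsilon,z_\varepsilon$ lie at a small distance $\varepsilon$ from $y$ on $[y,x],[y,z]$, then
\[
    \|u(x)-u(z)\|\le\frac{d(x_\varepsilon,z_\varepsilon)}{\varepsilon}
    \longrightarrow2\sin\frac{\angle_y(x,z)}{2}
    \qquad(\varepsilon\downarrow0).
\]
Therefore $\cos\angle_y(x,z)\le\langle u(x),u(z)\rangle$.

For each $e$ with $u_e(z)\ne0$, set
\[
    H_e=\bigl\{v\in X:u_e(z)\bigl(t_e(v)-t_e(y)\bigr)>0\bigr\},
    \qquad w_e=u_e(z)^2.
\]
The complement of $H_e$ is convex and contains $y$.
If $u_e(x)u_e(z)>0$, then $[y,x]$ leaves this complement, so $x\in H_e$.
In particular, $z\in H_e$.
Only hyperplanes with $x\in H_e$ contribute positively to $\langle u(x),u(z)\rangle$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
If $\angle_y(x,z)<\pi/2$, Lemma~\ref{lem:cube-angles} puts $x$ in some $H_j$.
The mechanism is therefore SP by Lemma~\ref{lem:sp}.

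Let $y$ be the outcome and fix $z\ne y$.
With the sets and weights of Lemma~\ref{lem:cube-angles}, put $s_i=\bigl(\sum_{j:x_i\in H_j}w_j\bigr)^{1/2}\in[0,1]$.
Every $H_j$ is light, so $\sum_is_i^2\le n/2$.
Set $\tau^2=6\sqrt3-9$ and $s_0=(\sqrt3-1)/2$.
For $s\in[0,1]$, direct expansion gives
\[
    \tau^2(1+s)-(1-s)(1+2s)^2=4(s-s_0)^2(s+2s_0)\ge0.
\]
Multiplying by $1-s$ and taking square roots yields $(1-s)(1+2s)\le\tau\sqrt{1-s^2}$, or equivalently
\[
    s-\tau\sqrt{1-s^2}\le2s^2-1.
\]
Apply Lemma~\ref{lem:cost} to agent $i$ with $\varphi=\arccos s_i$ and $\alpha=\sqrt{1+\tau^2}=\sqrt{6\sqrt3-8}$.
Summing over the agents,
\[
    \SC(\mathbf{x},y)-\alpha\SC(\mathbf{x},z)\le d(y,z)\sum_{i=1}^n(2s_i^2-1)\le0.
\]
This proves the first assertion.

A compact nonpositively curved complex is $\CAT(0)$ if it is simply connected, and otherwise falls under Theorem~\ref{thm:holes}.
Finally, Jia~\cite{jia} proved that for every $\rho<\sqrt{6\sqrt3-8}$ there are $k$ and $n$ for which no deterministic SP mechanism in $\R^k$ has ratio at most $\rho$.
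By Lemma~\ref{lem:magnify}, the same is true of the single cube $[0,1]^k$.
\end{proof}

The space of phylogenetic trees of Billera, Holmes, and Vogtmann~\cite{billera} becomes a $\CAT(0)$ cube complex when its orthants are subdivided.
There the mechanism assigns to each split the weighted median of its reported lengths, counting an absent split as length zero.
Thus majority-rule consensus with median edge lengths is SP for the geodesic distance between trees, and its total distance is within a factor $1.55$ of the minimum.

\section{Conclusion}\label{sec:conclusion}

We determined the optimal deterministic strategyproof ratio of every polygonal domain.
It depends only on the number of agents and on whether the domain has a hole.
Without a hole, the chord median matches the best guarantee of the open plane, and with a hole, nothing improves on a dictatorship.
The same division holds for compact nonpositively curved cube complexes, and its negative half holds for all compact geodesic spaces with curvature bounded above.

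Some questions are left open.
Contractibility is not sufficient in general: a closed hemisphere is contractible, but its equator is a closed geodesic, so its optimal ratio is $n-1$.
Which polyhedra in $\R^3$ admit a constant ratio?
Our lower bound produces a veto rather than a full description of the mechanism.
Does a polygonal domain with a hole admit any anonymous, unanimous SP mechanism?
Finally, what is the optimal ratio of randomized mechanisms in such a domain?

\end{document}
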